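\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\Got}{\operatorname{Got}}

\title[Linear sections of secant varieties]{A short proof of the
Buczy\'nski--Ginensky--Landsberg theorem on secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buczy\'nski, Ginensky and Landsberg showed that the $r$-th secant variety of a
high degree Veronese re-embedding of a smooth variety $X$ is, as a set, a linear
section of the $r$-th secant variety of the Veronese variety. We give a short
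elementary proof. It works directly with limits of sums of $r$ powers, and needs
no finite schemes, Hilbert schemes, smoothability or regularity. It also replaces
the Gotzmann number in the original degree bound by the degree of the equations
of $X$.
\end{abstract}

\maketitle

\section{Introduction}

This note rests on one observation. If a weighted sum of evaluations at $r$ moving
points tends to zero on polynomials of degree less than $r$, then it tends to zero
on all holomorphic functions. We use this to (i) reprove the main theorem of
\cite{BGL}, (ii) lower the degree bound in that theorem, and (iii) show that the
new bound cannot be lowered in general.

The ground field is $\CC$, and varieties are reduced and irreducible. We put
$V=\CC^{n+1}$ and $\PP^n=\PP V$. All limits are Euclidean limits as $t\to0$.

\subsection{Linear sections of secant varieties}

Write $v_d\colon\PP V\to\PP S^dV$ for the Veronese map $[w]\mapsto[w^d]$, and
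$\langle Y\rangle$ for the linear span of $Y$. The secant variety $\sigma_r(Y)$ is
the Zariski closure of the union of the spaces $\langle y_1,\dots,y_r\rangle$ with
$y_i\in Y$. The Hilbert polynomial of a subvariety $X\subset\PP^n$ has a unique
expression
\begin{equation}\label{eq:got}
  h_X(k)=\sum_{i=1}^{G}\binom{k+m_i-i+1}{m_i},\qquad m_1\ge\dots\ge m_G\ge0,
\end{equation}
and its \emph{Gotzmann number} $\Got(h_X)$ is the number $G$ of summands
\cite{Got}. Our goal is the following statement.

\begin{theorem}[Buczy\'nski--Ginensky--Landsberg {\cite[\S1.1]{BGL}}]\label{thm:BGL}
If $X\subset\PP^n$ is a smooth projective variety, $r\ge1$ and
$d\ge r-1+\Got(h_X)$, then, as sets,
\begin{equation}\label{eq:main}
  \sigma_r(v_d(X))=\sigma_r(v_d(\PP^n))\cap\langle v_d(X)\rangle .
\end{equation}
\end{theorem}

The inclusion $\subset$ is clear. For the other one we use the following objects.
Let $x_1(t),\dots,x_r(t)$ be germs at $t=0$ of holomorphic maps to $\CC^n$, and let
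$c_1(t),\dots,c_r(t)$ be germs of meromorphic functions. The $x_i$ may coincide and
the $c_i$ may be zero. Put $A=\{x_1(0),\dots,x_r(0)\}$, and let
$\cO_A=\prod_{a\in A}\cO_a$ be the ring of germs of holomorphic functions at the
finite set $A$. For $h\in\cO_A$ and small $t\ne0$, set
\begin{equation}\label{eq:mu}
  \mu_t(h)=\sum_{i=1}^r c_i(t)\,h(x_i(t)).
\end{equation}
We call $\mu_t$ an \emph{$r$-point sum} with \emph{weights} $c_i$.

\begin{lemma}[Main Lemma]\label{lem:main}
Let $\mu_t$ be an $r$-point sum. If $\mu_t(f)\to0$ for every polynomial $f$ of
degree less than $r$, then $\mu_t(h)\to0$ for every $h\in\cO_A$.
\end{lemma}

Here is how the lemma gives the theorem. A point of $\sigma_r(v_d(\PP^n))$ is the
limit of an $r$-point sum $\mu_t$ on polynomials of degree at most $d$. Suppose the
point also lies in $\langle v_d(X)\rangle$. Then the lemma applies to
$h\mapsto\mu_t(gh)$ for each equation $g$ of $X$ of low degree. Hence $\mu_t$ tends
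to zero on all holomorphic functions vanishing on $X$. If $\pi$ is a local
retraction onto $X$, then $f-f\circ\pi$ is such a function. So the points $x_i(t)$
near $X$ can be replaced by $\pi(x_i(t))\in X$, and the others discarded, without
changing the limit.

\subsection{Background and earlier proofs}

Theorem~\ref{thm:BGL} arose from a conjecture of Eisenbud, Koh and Stillman
\cite{EKS} on determinantal equations for secant varieties of curves. It reduces
the search for set-theoretic equations of $\sigma_r(v_d(X))$ to the case
$X=\PP^n$; see \cite{BB,BBF} for later work on such equations. It can fail for
singular $X$ \cite[\S3]{BGL}.

The proof in \cite[\S2]{BGL} has three stages. The Hilbert scheme is used to place
a point of $\sigma_r(v_d(\PP^n))$ in the span of a smoothable finite scheme $R$.
Gotzmann's regularity theorem then gives
$\langle v_d(R)\rangle\cap\langle v_d(X)\rangle=\langle v_d(R\cap X)\rangle$.
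Finally, since $R\cap X$ need not be smoothable, it is enlarged to a smoothable
subscheme of $X$. This is done by pushing a smoothing of $R$ forward along a
general holomorphic retraction, and it requires a comparison of analytic, formal
and algebraic smoothings. Buczy\'nski and Jelisiejew \cite[Thm~1.5]{BJ} proved the
equality over any field for large $d$. They keep this plan, and replace its
analytic part by algebraic theorems on smoothability \cite[Thms~1.1, 1.4]{BJ}.

We take the idea of retracting onto $X$ from \cite[\S2.3]{BGL}. The difference is
that we keep the weights $c_i(t)$ and never form a limit scheme. The retracted sum
has the same weights, and Lemma~\ref{lem:main} shows at once that it has the same
limit. Thus no question of flatness or smoothability arises, and the retraction
need not be general. Besides the lemma, we use only the choice of a curve through
a point, the inverse function theorem, and linear projections.

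Lemma~\ref{lem:main} has classical relatives. Its proof uses the products of
linear factors familiar from Newton interpolation, and Kergin \cite{Ker}
interpolates at $r$ possibly colliding points in degree less than $r$ in several
variables. In complexity theory it is common to work directly with limits of sums
of powers. Closest to us, Dutta, Gesmundo, Ikenmeyer, Jindal and Lysikov
\cite[\S2.3]{DGIJL} show without schemes that for $d\ge r-1$ such a limit splits
into parts indexed by the points of $A$. This corresponds to locally constant $h$
in the lemma, and their differentiation of a sum of powers corresponds to our
multiplication of the weights by a polynomial. The bound on the degree of the
equations of $X$ in Lemma~\ref{lem:cones} is Mumford's \cite{Mum}.

\subsection{A sharper version of Theorem~\ref{thm:BGL}}

Let $I_e(X)$ be the space of forms of degree $e$ vanishing on $X$.

\begin{definition}\label{def:cut}
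A smooth projective variety $X\subset\PP^n$ of codimension $s$ is \emph{cut out in
degree $e$} if
\begin{itemize}
\item[(a)] for each $a\notin X$, some $g\in I_e(X)$ does not vanish at $a$;
\item[(b)] for each $a\in X$, some $g_1,\dots,g_s\in I_e(X)$ have linearly
independent differentials at $a$.
\end{itemize}
Equivalently, $I_e(X)$ defines $X$ as a scheme.
\end{definition}

\begin{theorem}\label{thm:e}
Let $X\subset\PP^n$ be a smooth projective variety cut out in degree $e\ge1$, and
let $r\ge1$. Then \eqref{eq:main} holds for every $d\ge r-1+e$.
\end{theorem}

This contains Theorem~\ref{thm:BGL}: by Lemma~\ref{lem:cones} one may always take
$e=\deg X$, and $\deg X\le\Got(h_X)$.

\subsection*{Overview}
In \S\ref{sec:standard} we recall two standard facts, with proofs. The Main Lemma
is proved in \S\ref{sec:lemma} and the two theorems in \S\ref{sec:proof}.
Section~\ref{sec:examples}, which the proofs do not use, gives examples concerning
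the degree bound.

\section{Proofs of the results}

\subsection{Arcs and equations}\label{sec:standard}

We regard $S^dV$ as the dual of the space of forms of degree $d$, so that $w^d$ is
evaluation at $w$. Then $[p]\in\langle v_d(X)\rangle$ if and only if $p$ vanishes
on $I_d(X)$. Once an affine chart $\CC^n=\{z_0=1\}\subset V$ is chosen, we identify
forms of degree $d$ with polynomials on $\CC^n$ of degree at most $d$.

The first fact is the usual description of border rank by arcs; compare
\cite[Ch.~20]{BCS}.

\begin{lemma}\label{lem:arcs}
Let $Y\subset\PP^n$ be a projective variety and $[p]\in\sigma_r(v_d(Y))$. In a
general affine chart there is an $r$-point sum $\mu_t$, with all $x_i(t)\in Y$,
such that $\mu_t(f)\to p(f)$ for every polynomial $f$ of degree at most $d$.
\end{lemma}

\begin{proof}
Let $U$ be the variety of $r$-tuples of nonzero vectors on the affine cone over
$Y$. Then $p$ lies in the Zariski closure of the image of the map $U\to S^dV$,
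$(w_i)\mapsto\sum w_i^d$. Let $\overline U$ be a projective closure of $U$, and let
$\Gamma\subset\overline U\times S^dV$ be the closure of the graph of this map. The
projection $\Gamma\to S^dV$ is closed, so some $\gamma\in\Gamma$ lies over $p$.
Choose an irreducible curve in $\Gamma$ through $\gamma$ which meets the graph, a
dense open subset of $\Gamma$. Parametrising a branch of this curve at $\gamma$
gives nonzero meromorphic germs $w_i(t)$ on the cone over $Y$ with
$\sum w_i(t)^d\to p$. Take any linear form $z_0$ which is nonzero on the leading
Laurent coefficient of each $w_i$, and put $x_i=w_i/z_0(w_i)$ and
$c_i=z_0(w_i)^d$.
\end{proof}

The second fact serves only to deduce Theorem~\ref{thm:BGL} from
Theorem~\ref{thm:e}.

\begin{lemma}\label{lem:cones}
A smooth projective variety $X\subset\PP^n$ is cut out in degree $\deg X$.
Moreover, $\deg X\le\Got(h_X)$.
\end{lemma}

\begin{proof}
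Let $m=\dim X$. The $i$-th summand of \eqref{eq:got} has leading term
$k^{m_i}/m_i!$, while $h_X$ has leading term $(\deg X)k^m/m!$. Hence
$\deg X=\#\{i:m_i=m\}\le\Got(h_X)$.

For the first assertion we follow Mumford. We may assume $m<n$. Fix $a\in\PP^n$.
The cone over $X$ with vertex $a$ has dimension at most $m+1$, so a general linear
space $\Lambda$ of dimension $n-m-2$ misses it. (If $m=n-1$, then $\Lambda$ is
empty.) The projection $\rho$ from $\Lambda$ maps $X$ finitely onto a hypersurface
$X'\subset\PP^{m+1}$ of degree at most $\deg X$, and it sends no point of
$X\setminus\{a\}$ to $\rho(a)$. Pull back the reduced equation of $X'$, and
multiply by a power of a linear form not vanishing at $a$, to obtain
$g\in I_{\deg X}(X)$. If $a\notin X$, then $g(a)\ne0$. This proves (a).

Suppose $a\in X$, and let $\xi\in T_a\PP^n\setminus T_aX$. A general $\Lambda$ also
misses the $\PP^{m+1}$ through $a$ with tangent space $T_aX+\CC\xi$, so $d\rho$ is
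injective on this tangent space. Thus the proper map $\rho|_X$ is an immersion at
$a$, the only preimage of $\rho(a)$. It follows that $X'$ is smooth at $\rho(a)$
with tangent space $d\rho(T_aX)$, and so $dg(\xi)\ne0$. The differentials at $a$ of
the elements of $I_{\deg X}(X)$ therefore have common kernel $T_aX$. This proves
(b).
\end{proof}

\subsection{Proof of the main lemma}\label{sec:lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We first treat polynomials, by induction on the degree. Let
$f=\ell_1\cdots\ell_k$ be a monomial of degree $k\ge r$, where each $\ell_j$ is one
of the coordinates. The polynomial
\[
  q_t=\bigl(\ell_1-\ell_1(x_1(t))\bigr)\cdots\bigl(\ell_r-\ell_r(x_r(t))\bigr)\,
      \ell_{r+1}\cdots\ell_k
\]
vanishes at every $x_i(t)$, so $\mu_t(f)=\mu_t(f-q_t)$. Now $f-q_t$ is a linear
combination of monomials of degree less than $k$, with coefficients that stay
bounded as $t\to0$. By induction, $\mu_t(f)\to0$.

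Next let $h\in\cO_A$. Choose $N\ge1$ such that $t^Nc_i(t)\to0$ for all $i$. By the
Chinese remainder theorem, there is a polynomial $f$ such that $h-f$ vanishes to
order at least $N$ at each point of $A$. Then $(h-f)(x_i(t))=O(t^N)$, so
$\mu_t(h-f)\to0$. Since $\mu_t(f)\to0$, we get $\mu_t(h)\to0$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:BGL} and~\ref{thm:e}}\label{sec:proof}

By Lemma~\ref{lem:cones}, it suffices to prove Theorem~\ref{thm:e}.

\begin{proof}[Proof of Theorem~\ref{thm:e}]
Let $[p]\in\sigma_r(v_d(\PP^n))\cap\langle v_d(X)\rangle$. Apply
Lemma~\ref{lem:arcs} with $Y=\PP^n$ to get a chart and an $r$-point sum $\mu_t$,
written as in \eqref{eq:mu}.

Let $g\in I_e(X)$. If $f$ is a polynomial of degree less than $r$, then
$\deg f\le d-e$, so $gf\in I_d(X)$ and $\mu_t(gf)\to p(gf)=0$. The functional
$h\mapsto\mu_t(gh)$ is again an $r$-point sum, with weights $c_i(t)g(x_i(t))$.
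Lemma~\ref{lem:main} gives $\mu_t(gh)\to0$ for all $h\in\cO_A$. So, if
$J\subset\cO_A$ is the ideal generated by $I_e(X)$, then
\begin{equation}\label{eq:J}
  \mu_t(h)\to0\qquad\text{for all }h\in J.
\end{equation}

At each $a\in A\cap X$, take $g_1,\dots,g_s$ as in Definition~\ref{def:cut}(b), and
complete them to holomorphic coordinates $(u_1,\dots,u_{n-s},g_1,\dots,g_s)$
centred at $a$. Near $a$, the manifold $\{g_1=\dots=g_s=0\}$ contains $X$ and has
the same dimension, so it coincides with $X$. Hence
\[
  \pi(u_1,\dots,u_{n-s},g_1,\dots,g_s)=(u_1,\dots,u_{n-s},0,\dots,0)
\]
maps a neighbourhood of $a$ into $X$.

Given a polynomial $f$ of degree at most $d$, define $h\in\cO_A$ by
\[
  h=\begin{cases}
      f-f\circ\pi & \text{near the points of }A\cap X,\\
      f           & \text{near the points of }A\setminus X.
    \end{cases}
\]
Then $h\in J$, as we can check in each factor of $\cO_A$. At $a\in A\cap X$, every
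term of the power series of $h$ is divisible by some $g_j$. At
$a\in A\setminus X$, some element of $I_e(X)$ is a unit, by
Definition~\ref{def:cut}(a). So \eqref{eq:J} yields
\[
  p(f)=\lim_{t\to0}\mu_t(f-h)
      =\lim_{t\to0}\sum_{i:\,x_i(0)\in X}c_i(t)\,f\bigl(\pi(x_i(t))\bigr).
\]
The points $\pi(x_i(t))$ lie on $X$ and do not depend on $f$. Thus $p$ is a limit
of linear combinations of at most $r$ evaluations at points of $X$, and
$[p]\in\sigma_r(v_d(X))$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Comparison of the two bounds}

The degree of the equations can be much smaller than the Gotzmann number.

\begin{example}
Let $X\subset\PP^n$ be the rational normal curve, with $n\ge2$. Then
$h_X(k)=nk+1$. In \eqref{eq:got} there are $n$ summands with $m_i=1$ and
$\binom{n-1}{2}$ with $m_i=0$, so $\Got(h_X)=\binom n2+1$.
Theorem~\ref{thm:BGL} gives \eqref{eq:main} for $d\ge r+\binom n2$. Since $X$ is cut
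out by quadrics, Theorem~\ref{thm:e} gives it for $d\ge r+1$.
\end{example}

\subsection{Sharpness for hypersurfaces}

The Main Lemma also shows that $r-1+e$ cannot be replaced by $r-2+e$ in
Theorem~\ref{thm:e}.

\begin{proposition}
Let $n\ge2$ and $e>r\ge2$, and let $X\subset\PP^n$ be a smooth hypersurface of
degree $e$. Then \eqref{eq:main} fails for $d=r-2+e$.
\end{proposition}

\begin{proof}
Let $g$ be the equation of $X$. Choose distinct collinear points
$[w_1],\dots,[w_r]$ outside $X$. The $r$ vectors $w_j^{r-2}$ lie in a space of
dimension $r-1$, so there is a relation $\sum\lambda_jw_j^{r-2}=0$ with, say,
$\lambda_1\ne0$. Put
\[
  p=\sum_{j=1}^r\frac{\lambda_j}{g(w_j)}\,w_j^d .
\]
The $w_j^d$ are linearly independent because $d\ge r-1$, so $p\ne0$. Also $p$
vanishes on $I_d(X)=g\cdot S^{r-2}V^*$. Hence $[p]$ lies in the right side of
\eqref{eq:main}.

Suppose $[p]\in\sigma_r(v_d(X))$. Take $\mu_t$ from Lemma~\ref{lem:arcs} with
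$Y=X$, in a chart containing all the $[w_j]$. In this chart $p$ is given by a
constant $r$-point sum $\nu$ at the points $[w_j]$, with nonzero weight at $[w_1]$.
Since $d\ge2r-1$, Lemma~\ref{lem:main} applies to the $2r$-point sum $\mu_t-\nu$.
The points $x_i(0)$ lie on $X$, so they differ from $[w_1]$. Let $h$ be $1$ near
$[w_1]$, and $0$ near the $x_i(0)$ and the other $[w_j]$. Then $(\mu_t-\nu)(h)$ is
a nonzero constant, which contradicts the lemma.
\end{proof}

\begin{thebibliography}{DGIJL}

\bibitem[BB]{BB}
W.~Buczy\'nska and J.~Buczy\'nski,
\emph{Secant varieties to high degree Veronese reembeddings, catalecticant matrices
and smoothable Gorenstein schemes},
J. Algebraic Geom. \textbf{23} (2014), 63--90.

\bibitem[BBF]{BBF}
W.~Buczy\'nska, J.~Buczy\'nski and \L.~Farnik,
\emph{Cactus varieties of sufficiently ample embeddings of projective schemes have
determinantal equations}, arXiv:2412.00709.

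\bibitem[BGL]{BGL}
J.~Buczy\'nski, A.~Ginensky and J.~M.~Landsberg,
\emph{Determinantal equations for secant varieties and the Eisenbud--Koh--Stillman
conjecture}, J. London Math. Soc. (2) \textbf{88} (2013), 1--24; arXiv:1007.0192.

\bibitem[BJ]{BJ}
J.~Buczy\'nski and J.~Jelisiejew,
\emph{Finite schemes and secant varieties over arbitrary characteristic},
Differential Geom. Appl. \textbf{55} (2017), 13--67; arXiv:1703.02770.

\bibitem[BCS]{BCS}
P.~B\"urgisser, M.~Clausen and M.~A.~Shokrollahi,
\emph{Algebraic complexity theory}, Springer, Berlin, 1997.

\bibitem[DGIJL]{DGIJL}
P.~Dutta, F.~Gesmundo, C.~Ikenmeyer, G.~Jindal and V.~Lysikov,
\emph{Fixed-parameter debordering of Waring rank}, STACS 2024; arXiv:2401.07631.

\bibitem[EKS]{EKS}
D.~Eisenbud, J.~Koh and M.~Stillman,
\emph{Determinantal equations for curves of high degree},
Amer. J. Math. \textbf{110} (1988), 513--539.

\bibitem[Got]{Got}
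G.~Gotzmann,
\emph{Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten
Ringes}, Math. Z. \textbf{158} (1978), 61--70.

\bibitem[Ker]{Ker}
P.~Kergin, \emph{A natural interpolation of $C^K$ functions},
J. Approx. Theory \textbf{29} (1980), 278--293.

\bibitem[Mum]{Mum}
D.~Mumford, \emph{Varieties defined by quadratic equations},
Questions on Algebraic Varieties (C.I.M.E., Varenna, 1969),
Cremonese, Rome, 1970, pp.~29--100.

\end{thebibliography}

\end{document}
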